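\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathfrak F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tot}{\mathrm{tot}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

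\title[Double cover Calabi--Yau varieties in genus one]{Mirror symmetry for singular double cover Calabi--Yau varieties: the genus one test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a genus one mirror theorem for the singular Calabi--Yau double covers of toric varieties, in every dimension and for every nef-partition. The genus one orbifold Gromov--Witten potential is given by a closed formula in the \(B\)-series, with no undetermined exponent. When the dual toric base is smooth, the same formula with periods replaced by Hodge norms computes the BCOV analytic torsion of a quadric bundle attached to the mirror family.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivations}
The first predictions of mirror symmetry concerned rational curves. Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} extended them to genus one: the elliptic curves on a Calabi--Yau (CY) manifold should be counted by an analytic torsion of the mirror family. Their formula for the curve counts was proved for hypersurfaces and complete intersections in projective space by Zinger \cite{Zi} and Popa \cite{Po}, and again by Kim and Lho \cite{KL}. The torsion was computed for the mirror quintic by Fang, Lu and Yoshikawa \cite{FLY}, and for its higher dimensional analogues by Eriksson, Freixas i Montplet and Mourougane \cite{EFM3}. These are one-parameter families.

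Hosono, Lee, Lian and Yau \cite{HLLY} proposed a class of singular mirror pairs. A nef-partition \(-K_X=E_1+\dots+E_r\) on a toric \(n\)-fold gives a CY orbifold \(Y\), the double cover of \(X\) branched along the toric boundary and a general member of each \(|E_i|\). The dual nef-partition gives \(Y^\vee\to X^\vee\). Harder and Lee \cite{HL} proved the duality of Hodge numbers. Lee, Lian and Yau \cite{LLY} proved that the \(B\)-series of \(Y^\vee\) computes the untwisted genus zero invariants of \(Y\) when \(r=1\) and both bases are smooth, and also for eight planes in \(\mathbb P^3\).

In genus zero the hypothesis \(r=1\) can be removed using general theorems \cite{TY,Zh}; see \S\ref{sec:wall}. Genus one presents new difficulties. The hyperplane principle fails for curves of degree zero on some \(E_i\), the twisted sectors contribute through the nodes, and the discriminant has many components whose exponents must be found.

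\subsection{Statements of the main results}
Let \(C\) be the Cayley cone of the dual nef-partition. For a face \(\tau\) and \(k\geq0\), the degree \(k\) part of the Jacobian ring of \(\tau\) has a canonical volume element \(\sigma_{\tau,k}\). Its value on the \(B\)-series is an explicit determinant \(T_{\tau,k}\). For large \(k\), this is the inverse of the principal \(A\)-determinant. In \eqref{eq:F} we define a finite rational linear combination \(\F(u)\) of quantities \(u_{\tau,k}\), with coefficients given by the Ehrhart series of the dual faces.

Let \(\varpi\) be the holomorphic period of \(Y^\vee\), let \(\mathbf t\) be the mirror map, and let \(\chi\) be the orbifold Euler number of \(Y\).

\begin{theorema}[=Theorem \ref{thm:A}]
For every nef-partition, with no smoothness assumption on \(X\) or \(X^\vee\), the genus one orbifold Gromov--Witten potential of \(Y\) satisfies
\[
F_1^Y(\mathbf t)-\frac{\chi}{24}\log\varpi=\F(\log T)+\mathrm{const}.
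\]
\end{theorema}

We may assume that \(r\) is even, by adding an empty part. Let \(f_1,\dots,f_r\) be the sections defining \(Y^\vee\), and consider the quadric bundle
\[
Z=\{p_1^2f_1(x^2)+\dots+p_r^2f_r(x^2)=0\}\longrightarrow X^\vee .
\]
Let \(\mathcal T\) be its BCOV torsion, corrected by the anomaly term in \eqref{eq:torsion}.

\begin{theorema}[=Theorem \ref{thm:B}]
If \(X^\vee\) is smooth and \(\|\cdot\|\) denotes the Hodge norm, then
\[
\tfrac12(-1)^n\log\mathcal T=\F(\log\|\sigma\|^2)+\mathrm{const}.
\]
\end{theorema}

Replacing \(\|\sigma\|^2\) by \(T\) is the holomorphic limit of \cite{BCOV}. Together the theorems give
\[
\tfrac12(-1)^n\log\mathcal T=2\operatorname{Re}\Bigl(F_1^Y(\mathbf t)-\frac{\chi}{24}\log\varpi\Bigr)+\F\bigl(\log\|\sigma/T\|^2\bigr)+\mathrm{const}.
\]
The term \(\F(\log\|\sigma/T\|^2)\) contains only norms of frames normalized by their periods. This is the genus one mirror conjecture, in the form established in \cite{EFM3} for projective hypersurfaces.

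If the nef-partition has one or two parts, \(Z\) is a CY \(n\)-fold, and \(\mathcal T\) is its usual BCOV invariant up to a power of the norm of the volume form. For one part, \(Z\) is the pre-quotient of \(Y^\vee\) from \cite{LLY}. For more parts, \(Z\) has larger dimension, and the anomaly term is modelled on Zhang's invariant of CY pairs \cite{Zha}. Quadric bundles of this kind appear in \cite{BLi}. The periods of \(Y^\vee\) alone do not give the right formula (Remark \ref{rmk:fail}). We do not treat higher genus or insertions from twisted sectors.

\begin{remark}
The use of unmarked elliptic quasimaps is taken from \cite{KL}. The passage to a toric total space follows the idea of \(p\)-fields \cite{CL} and the quadratic Cayley trick of \cite{HL}. When \(Z\) is CY, the computation of Quillen metrics in \S\ref{sec:B} is close to that of \cite{EFM1}.
\end{remark}

\section{Preliminaries}
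\subsection{Calabi--Yau double covers}
We fix the following notation.
\begin{itemize}
\item \(X\) is a maximal projective crepant partial desingularization of a Gorenstein toric Fano \(n\)-fold, viewed as an orbifold, with rays \(\rho_j\in N\). The nef-partition is \(E_i=\sum_{j\in I_i}D_j\), and \(E=\sum E_i\).
\item If \(r\) is odd, we append \(I_{r+1}=\emptyset\), which does not change \(Y\). From now on \(r\) is even and \(h=n+r\).
\item \(\A\subset N\oplus\Z^r\) consists of the vectors \(\nu_j=(\rho_j,e_i)\), \(j\in I_i\), and \(\nu_{i,0}=(0,e_i)\). They span the rays of the fan \(\Sigma\) of \(\bigoplus\mathcal O(-E_i)\), whose support is the cone \(C\).
\item \(\deg\) is the sum of the last \(r\) coordinates, and
\[
\Lambda=\{c\in\tfrac12(N\oplus\Z^r):\deg c\in\Z\},\qquad c_0=\tfrac12\textstyle\sum_i\nu_{i,0}.
\]
The point \(c_0\in\Lambda\) is interior to \(C\). The set \(\A^+\) of degree one points of \(C\cap\Lambda\) contains \(\A\) and all midpoints of pairs in \(\A\).
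\item \(V=[\C^{\A}/\!\!/G]\) is the toric orbifold of \((\Lambda,\Sigma,\A)\). A face \(\tau\) gives \(V_\tau\) in the same way, using the lattice \(\Lambda\cap\mathbb R\tau\). The equivariant parameter is \(\lambda\in\Lambda_\C\).
\end{itemize}

The character group of \(G\) is \(\Z^\A/\Lambda^*\). So a \(G\)-bundle consists of line bundles \(L_j\) whose squares satisfy the linear relations of the \(D_j\), and \(\mu_2\)-torsors \(\zeta_1,\dots,\zeta_r\) with trivialized product. Put \(N_i=\zeta_i\otimes\bigotimes_{j\in I_i}L_j\). The coordinates of \(V\) are sections \(x_j\) of \(L_j\) and sections of \(N_i^{-1}\). For general \(g_i\in H^0(X,E_i)\), the double cover is the orbifold
\[
Y=\bigl[\{y_i^2=g_i(x^2),\ 1\le i\le r\}/\!\!/G\bigr],\qquad y_i\in N_i .
\]
The product \(\prod x_j\prod y_i\) is the square root of the branch equation.

We map \(H^2(X)\) to \(H^2(Y)\) by \(D_j\mapsto c_1(L_j)\), which is half of the pullback. A curve has class \(d\) if \(\deg L_j=D_j\cdot d\). With \(\mathsf N_d\) the genus one invariant of \(Y\) in class \(d\), we put
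\[
F_1^Y(\mathbf t)=\langle\mathbf t\rangle_{1,1,0}+\sum_{d\ne0}\mathsf N_d\,e^{\mathbf t\cdot d}.
\]

\subsection{\(B\)-series and their determinants}
Let \(S=\C[C\cap\Lambda]\), a graded Cohen--Macaulay ring, and let \(f=\sum_{\nu\in\A^+}a_\nu x^\nu\). For \(m\in\Lambda^*_\C\), put \(\theta_mx^c=\langle m,c\rangle x^c\) and \(f_m=\theta_mf\). We call \(a\) \emph{nondegenerate} if the \(f_m\) have no common zero on \(\Proj S\). The degenerate locus is the union of the face discriminants \(\{\Delta_\tau=0\}\), where \(\Delta_\tau=a_\nu\) if \(\tau\) is the ray through \(\nu\) \cite[Ch.~10]{GKZ}.

Let \(H\) be the Chen--Ruan cohomology of \(V\), graded by complex degree. Its divisor classes are \(D_\nu\), and we set \(D_\nu=0\) for \(\nu\notin\A\). For \(c\in C\cap\Lambda\), define
\[
B_c=\sum_{\ell}\prod_{\nu}\Biggl(a_\nu^{\ell_\nu+D_\nu}
\frac{\prod_{k\le0,\;k\in\ell_\nu+\Z}(D_\nu+k)}{\prod_{k\le\ell_\nu,\;k\in\ell_\nu+\Z}(D_\nu+k)}\Biggr)\mathbf 1_{\sum\{-\ell_\nu\}\nu}.
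\]
The sum runs over \(\ell\in\mathbb Q^{\A^+}\) such that \(\sum\ell_\nu\nu=-c\) and \(\{\nu:\ell_\nu\notin\Z_{\geq0}\}\) is the set of generators of a cone of \(\Sigma\). Consider also the graded module
\[
\mathcal H=S[\lambda,z]\Big/\sum_m(z\theta_m+f_m-\langle m,\lambda\rangle)S[\lambda,z],\qquad\nabla=z\,d+df,
\]
where \(d\) differentiates in \(a\).

\begin{theorem}[\cite{CCIT}]\label{thm:ccit}
After completion at the large radius limit of \(V\), the graded module with connection \(\mathcal H\) is isomorphic to the pullback of the equivariant quantum \(D\)-module of \(V\) by a mirror map. At \(\lambda=0\) and \(z=1\), this isomorphism followed by the fundamental solution sends \(x^c\) to \(B_c\).
\end{theorem}

A homogeneous basis of equivariant cohomology thus gives a \emph{flat frame} of \(\mathcal H\), in which \(\nabla-z\,d\) is independent of \(z\). The fundamental solution is the identity plus terms that raise the degree. Hence \(x^c\mapsto B_c\) identifies the part of \(\mathcal H|_{\lambda=0,z=1}\) of degree at most \(k\) with \(H/H^{>k}\). Comparing \(k\) with \(k-1\) gives
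\begin{equation}\label{eq:det}
\det\,(S/(f_m))_k\cong\det H^k .
\end{equation}

The Koszul resolution of \((S/(f_m))_k\), with its monomial bases, defines a generator \(\sigma_{C,k}\) of the left side. Let \(T_{C,k}\) be its image in a fixed basis of the right side. We define \(\sigma_{\tau,k}\) and \(T_{\tau,k}\) in the same way from \(V_\tau\). For \(k\gg0\), both equal the inverse of the resultant of the \(f_m|_\tau\), up to sign \cite[Ch.~3]{GKZ}.

In Theorem A we set \(a_\nu=0\) for \(\nu\notin\A\). The remaining \(a_\nu\) are the coefficients of the sections defining \(Y^\vee\), and \(B_{c_0}\) is the \(B\)-series of \cite{LLY} without its constant Gamma factor. We define \(\varpi\), \(\mathbf t\in H^2(X)\) and \(q\) by
\[
B_{c_0}=\varpi\,(1+\mathbf t+E\log(-4))\mathbf 1_{c_0}+\text{higher degrees},\qquad
\prod_{\nu\in\A} a_\nu^{D_\nu\cdot d}=(-4)^{E\cdot d}q^d .
\]
Here \(D_{\nu_{i,0}}=-E_i\). We write \(\varpi=I_0(q)\prod_i a_{i,0}^{-1/2}\).

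\subsection{The functional \(\F\)}
Let \(u=(u_{\tau,k})\) be indexed by the nonzero faces of \(C\) and by \(k\ge0\), and be independent of \(k\) for \(k\gg0\). With \(\tau^*=C^\vee\cap\tau^\perp\), put
\[
\Phi_\tau(u)=\frac{\sum_ku_{\tau,k}e^{-k\ve}}{(1-e^{-\ve})^{\dim\tau}},\qquad
P_\tau(\lambda)=\sum_{m\in\tau^*\cap\Lambda^*}e^{-\langle m,\lambda\rangle}.
\]
Writing \([\ve^j]\) for a Laurent coefficient at \(\ve=0\), we define
\begin{equation}\label{eq:F}
\F_\lambda(u)=-\frac12\,[\ve^{1-h}]\;e^{\ve^2\deg(\lambda)/12}\sum_\tau(-1)^{\codim\tau}\Phi_\tau(u)P_\tau(\ve\lambda),\qquad\F=\F_{c_0}.
\end{equation}
Thus \(\F_\lambda(u)\) is a finite sum of homogeneous rational functions of \(\lambda\). Bernoulli polynomials are denoted by \(\mathsf B_m\).

\section{Double covers of \(\mathbb P^3\) branched along eight planes}
We first make Theorem A explicit for \(X=\mathbb P^3\) and \(r=4\). Write \(\mathbf t=tD_1\), and put
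\[
I_0=\sum_d\tbinom{2d}{d}^4q^d,\quad K=\sum_d\tbinom{2d}{d}^2(16q)^d,\quad\Delta=1-256q,\quad t'=q\frac{dt}{dq}.
\]
The proper faces contribute only monomials in \(a\), which we suppress. If \(T_k=T_\infty\) for \(k\ge k_0\), then \eqref{eq:F} reads
\[
\F(\log T)=\tfrac12\sum_{k<k_0}(k-\tfrac72)\log T_k-\bigl(\tfrac14\mathsf B_2(k_0-\tfrac72)-\tfrac1{16}\bigr)\log T_\infty .
\]

The determinants factor over the \(64\) cosets of \(N\oplus\Z^4\) in \(\Lambda\). Each coset contains a half-sum of \(\alpha\) vectors \(\nu_j\) and \(\beta\geq\alpha\) vectors \(\nu_{i,0}\). Its factors are ratios of Wronskians of hypergeometric series:
\begin{itemize}
\item one coset has \(\beta-\alpha=4\), with \(T_2=I_0\), \(T_3=I_0t'\) and \(T_2T_5=T_3T_4=\Delta^{-1}\);
\item \(28\) cosets have \(\beta-\alpha=2\), with \(T_3=K\) and \(T_3T_4=\Delta^{-1}\);
\item \(35\) cosets have \(\beta=\alpha\), with \(T_3=1\).
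\end{itemize}
In each case the earlier \(T_k\) equal \(1\) and the later ones equal \(\Delta^{-1}\). The presentation of \(Y\) as a quotient of \(\mathbb P^7[2,2,2,2]\) by \(\mu_2^6\) gives \(\chi=40\) and \(\langle D_1\rangle_{1,1,0}=-11/12\). Therefore
\[
\sum_{d\ge1}\mathsf N_de^{dt}=\tfrac{11}{12}(t-\log q)-\tfrac13\log I_0-\tfrac12\log t'-14\log K-\tfrac{16}3\log\Delta .
\]
In particular, \(\mathsf N_1=1472/3\) and \(\mathsf N_2=43224\).

\begin{remark}
As a heuristic check, \(\mathsf N_1=280+210+\frac{512}{64\cdot12}\). The terms correspond to the \(280\) lines joining triple points of disjoint triples of planes, the \(210\) lines meeting four double lines that involve all eight planes, and the \(512\) lines on \(\mathbb P^7[2,2,2,2]\).
\end{remark}

\begin{remark}\label{rmk:fail}
The one-parameter formula of \cite{BCOV} for the periods of \(Y^\vee\) would express \(\exp F_1^Y\) as \(I_0^c\,(t')^{-1/2}\) times powers of algebraic functions. This is impossible. At \(\Delta=0\), the series \(K\) grows logarithmically, while \(I_0\) has a finite nonzero limit.
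\end{remark}

\section{Genus one invariants of the toric orbifold \(V\)}
Let \(\vk\) be the first Chern class of the genus one Hodge bundle. It satisfies \(\vk^2=0\) and vanishes on the locus of cycles of rational curves. Let \(F^V\) be the equivariant genus one potential of \(V\), and let \(F^V_\vk\) be the same potential with \(\vk\) inserted. We pull both back by the mirror map of Theorem \ref{thm:ccit}. This section proves the following.

\begin{proposition}\label{prop:toric}
Up to a constant, \(F^V-F^V_\vk\) is the sum of the terms of \(\F_{-\lambda}(\log T)\) of degree \(\geq0\) in \(\lambda\). The same holds for every \(V_\tau\).
\end{proposition}

All the coefficients \(a_\nu\), \(\nu\in\A^+\), vary in this section. The argument applies to any face of dimension at least two. For a ray, the statements below are immediate, since \(T_0=1\) and \(T_k=a^{-1}\) for \(k\geq1\).

\subsection{Stationary phase}
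Fix a general \(\lambda\), and let \(W=f-\lambda\cdot\log x\) on \(\Spec\C[\Lambda]\). For nondegenerate \(a\), the algebra \(\mathcal H_\lambda/z\) is the ring of functions on the critical scheme of \(W\). At a Morse point \(\alpha\) with critical value \(u_\alpha\), we have the formal expansion
\[
\int\phi\,e^{W/z}\frac{dx}{x}\sim(-2\pi z)^{h/2}e^{u_\alpha/z}\Hess_\alpha^{-1/2}\bigl(\phi(\alpha)+O(z)\bigr).
\]
It depends only on the class of \(\phi\) in \(\mathcal H_\lambda\).

A \emph{splitting} is a section \(s\) of \(\mathcal H_\lambda/z^2\to\mathcal H_\lambda/z\). Apply \(s\) to the idempotent of \(\alpha\), and write the last factor of the expansion as \(1+zR_\alpha+O(z^2)\). Define
\[
\Theta_s=\sum_\alpha\Bigl(\frac12R_\alpha\,du_\alpha+\frac1{48}d\log\Hess_\alpha\Bigr),\qquad\omega=\sum_\alpha du_\alpha=\Tr(df).
\]
For an endomorphism \(B\) of \(\mathcal H_\lambda/z\), we have
\begin{equation}\label{eq:change}
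\Theta_{s+zB}=\Theta_s+\tfrac12\Tr(B\,df).
\end{equation}

\begin{lemma}[cf.~\cite{He}]\label{lem:caustic}
If \(s\) is holomorphic near a nondegenerate \(a\), then so is \(\Theta_s\).
\end{lemma}
\begin{proof}
By \eqref{eq:change}, the claim does not depend on \(s\). Nor does it depend on the volume form used to define Hessians. So it is local at each critical point. Enlarge the family of germs to a versal one. By Hartogs' theorem, it suffices to treat \(x^3/3-wx+c\) plus a sum of squares. For the frame \(1,x\), the points \(x=\pm\sqrt w\) have
\[
R=\frac1{48x^3},\qquad du=dc-x\,dw,\qquad\Hess=\mathrm{const}\cdot x .
\]
Hence \(\Theta_s=-\frac{dw}{48w}+\frac{dw}{48w}=0\).
\end{proof}

\begin{lemma}\label{lem:giv}
The splitting given by a flat frame has \(\Theta_s=dF^V\). Moreover, \(\omega=24\,dF^V_\vk\).
\end{lemma}
\begin{proof}
The formula of Givental \cite{Gi}, proved for toric orbifolds by Zong \cite[Theorem 5.10 and \S6]{Zo}, states
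\[
dF^V=\sum_\alpha\Bigl(\frac12(R_1)_{\alpha\alpha}\,du_\alpha-\frac1{48}d\log(e_\alpha,e_\alpha)\Bigr).
\]
Here the \(e_\alpha\) are the idempotents, and \(\Psi(1+zR_1+\cdots)e^{U/z}\) solves the quantum differential equation. The large radius limit of the middle factor is prescribed by the Stirling series of the Gamma functions of the tangent weights.

By Theorem \ref{thm:ccit}, the stationary phase expansions of a flat frame solve the same equation. In the limit, \(W\) is a sum of functions \(x_j-\lambda_j\log x_j\) on each maximal cone, so these expansions tend to the same Stirling series. A solution is determined by its limit. Indeed, along a monomial curve into the limit point, the coefficient of order \(w>0\) is obtained from the lower ones by inverting \(zw\) plus an operator independent of \(z\). This proves the first claim.

For the second, \(\vk\) has degree \(1/24\) on \(\overline{\mathcal M}_{1,1}\). The degree zero part of the one-point genus one class is the trace of quantum multiplication.
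\end{proof}

\subsection{A logarithmic form}
Choose a second general vector \(\lambda'\), and restrict \(\mathcal H\) to the plane \(u\lambda+v\lambda'\). This gives a graded \(\C[u,v,z]\)-module \(M\), with
\[
\mathcal R:=M/zM=S/(f_m:m\perp\lambda,\lambda').
\]
Fix \(k\gg0\). Choose sections \(s_j\) of \((M/z^2)_j\to\mathcal R_j\) for \(j=k,k+1\), such that \(s_{k+1}v=vs_k\). They induce a splitting \(s\) of \(\mathcal H_\lambda/z=\mathcal R_{k+1}/v\mathcal R_k\). They also define a connection \(\nabla^s\) on \(\mathcal R_k\) by
\[
\nabla s_k(\phi)=s_{k+1}(df\cdot\phi)+z\nabla^s\phi .
\]
Trivialize \(\det\mathcal R_k\) by its Koszul resolution, and let \(\Tr\nabla^s\) be the resulting connection form. Put
\[
\eta_k=\Theta_s+\tfrac12\Tr\nabla^s .
\]

Replacing \(s_j\) by \(s_j+zB_j\) changes \(\Tr\nabla^s\) by
\[
\Tr(B_k\,df\,|\,\mathcal R_{k-1})-\Tr(B_{k+1}df\,|\,\mathcal R_k)=-\Tr(B\,df\,|\,\mathcal R_k/v\mathcal R_{k-1}).
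\]
By \eqref{eq:change}, the form \(\eta_k\) is therefore independent of the choices. It is rational in \(a\), and by Lemma \ref{lem:caustic} it is regular on the nondegenerate locus.

Now use a flat frame times monomials in \(u,v\). In this basis \(\nabla^s\) is trivial. Filtering the Koszul complex by the degree in \(u,v\) gives \(k+1-j\) copies of the resolution of \((S/(f_m))_j\). Lemma \ref{lem:giv} then yields
\begin{equation}\label{eq:eta}
\eta_k=dF^V+\frac12\sum_{j\le k}(k+1-j)\,d\log T_{C,j}.
\end{equation}
In particular, \(\eta_k\) is closed.

\begin{lemma}\label{lem:log}
The forms \(\eta_k\) and \(\omega\) are linear combinations of the \(d\log\Delta_\tau\), with coefficients independent of \(a\).
\end{lemma}
\begin{proof}
Both forms are closed, rational, and invariant under rescaling of \(a\). So it suffices to show that their poles are simple. We check this on the transversal line \(f+tx_0\). Here \(f\) is a general point of \(\{\Delta_\tau=0\}\), and \(x_0\) is a degree one monomial in \(\tau\).

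By biduality \cite[Ch.~1]{GKZ}, the common zeros of the \(f_m\) at \(t=0\) are finitely many nodes of \(\{f=0\}\) in the orbit of \(\tau\). Hence
\[
\Gamma_t=\{(f+tx_0)_m=0:m\perp\lambda\}\subset\Proj S
\]
is finite even for \(t=0\), and its equations form a regular sequence. It follows that \((M/z^2)_j\), \(\mathcal R_j\) and \(\mathcal R_{k+1}/v\mathcal R_k=H^0(\Gamma_t,\mathcal O(k+1))\) are vector bundles near \(t=0\). Any \(\phi_b\in S_{k+1}\) giving a basis of \(H^0(\Gamma_0,\mathcal O(k+1))\) can thus be extended to a pair \(s_k,s_{k+1}\) with \(\nabla^s\) holomorphic. We must choose the \(\phi_b\) so that \(\Theta_s\) has a simple pole. The points of \(\Gamma_0\) other than the nodes are ordinary Morse points of \(W\), because \(\lambda\) is general.

Near a node, take logarithmic coordinates \(y\) on the orbit, centred at the node, and transversal monomials \(w^c\). Write
\[
f+tx_0=x_0g,\qquad g=t+g_0(y)+\sum_{c\neq0}g_c(y)w^c,
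\]
where \(g_0\) begins with a nondegenerate quadratic form \(\mathsf q\). Decompose \(\lambda=(\lambda_0,\lambda_y,\lambda_w)\) accordingly. The equations of \(\Gamma_t\) are
\[
\lambda_0\,\partial_yg=\lambda_yg,\qquad\lambda_0\,w\partial_wg=\lambda_wg .
\]

The polynomial \(\sum_{c\ne0} g_c(0)w^c\) has general coefficients, so it is Newton nondegenerate. Give \(w^c\) its Newton order \(o(c)\), and give \(t\) and \(y\) order one. The associated graded ring is Cohen--Macaulay \cite{Ko}. The initial forms of the first equations eliminate \(y\). On the stratum of a compact face \(F\) of the Newton diagram, with face polynomial \(g_F\), the others become
\[
\lambda_0\,w\partial_wg_F=\lambda_w(t+g_F).
\]
For \(t=0\), Euler's relation and the generality of \(\lambda\) would give \(g_F=w\partial_wg_F=0\), which is impossible. So the initial forms together with \(t\) are a regular sequence. Consequently some monomials \(w^{c_b}\) form a basis both of the graded quotient over \(\C[t]\) and of the local ring of \(\Gamma\) over \(\C\{t\}\).

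For \(t=1\), nondegeneracy gives \(1+g_F\ne0\). Then \(\lambda_w\) lies in the span of \(F\), so \(F\) is a facet. (If \(\tau=C\), there is no \(w\) and there is one solution.) The solutions correspond to the critical points of
\[
W_F=x_0\bigl(1+\mathsf q(y)+g_F(w)\bigr)-\lambda_0\log x_0-\lambda_w\cdot\log w,
\]
which are nondegenerate for general \(\lambda\). Let \(m_F\) be the linear form equal to \(1\) on \(F\), and substitute
\[
x_0\to x_0/t,\qquad y\to t^{1/2}y,\qquad w^c\to t^{m_F(c)}w^c .
\]
Then \(W\) becomes a multiple of \(\log t\) plus a deformation of \(W_F\) that is holomorphic in a root of \(t\). Each solution thus deforms to a critical point \(\alpha\). By comparing ranks, these are all the critical points that approach the node. For them, \(du_\alpha\) and \(d\log\Hess_\alpha\) have simple poles.

The functions \(t^{k+1-o(c_b)}x_0^{k+1}w^{c_b}\) are regular in all the new coordinates, since \(m_F\geq o\). Their matrix of values at the \(\alpha\) has an invertible limit, because their initial forms are a basis of the graded quotient. Choose \(\phi_b\) to agree with \(x_0^{k+1}w^{c_b}\) to high order at the node, and to vanish to high order at the other points of \(\Gamma_0\). Do the same at each point of \(\Gamma_0\). Then all \(R_\alpha\) are bounded, as required.
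\end{proof}

\subsection{Toric degenerations}
Let \(\psi\in\Z^{\A^+}\) be general. It defines a regular triangulation of \(C\) and a convex function, also written \(\psi\). On a maximal cone \(\sigma\) this function is a linear form \(\psi_\sigma\). Let \(\lambda_j^\sigma\) and \(b_j\) be the coordinates of \(\lambda\) and of \(b\in\Bx\sigma\) in the degree one generators of \(\sigma\). Define numbers \(o_{\tau,k}\) by
\[
\Phi_\tau(o)=-\sum_{c\in\tau\cap\Lambda}\psi(c)e^{-\ve\deg c},
\]
and put
\[
A_1=\sum_\sigma|\Bx\sigma|\,\psi_\sigma(\lambda),\qquad
A_0=-\frac14\sum_\sigma\psi_\sigma(\lambda)\sum_{b\in\Bx\sigma}\sum_j\frac{\mathsf B_2(b_j)}{\lambda_j^\sigma}.
\]

\begin{lemma}\label{lem:res}
On the curve \((t^{\psi_\nu}a_\nu)\), the residues at \(t=0\) are
\[
\Res\omega=A_1,\qquad\Res\eta_k=A_0+\frac12\sum_{j\le k}(k+1-j)\,o_{C,j}.
\]
\end{lemma}
\begin{proof}
In the basis \(\tilde x^c=t^{\psi(c)}x^c\), the ring \(S\) degenerates to the face ring of the triangulation. The \(f_m\) remain a regular sequence there, so \(\mathcal H\) extends freely across \(t=0\).

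Put \(\mathsf D_\nu=\nabla_{a_\nu\partial/\partial a_\nu}\). At \(t=0\), the module is generated over the \(\mathsf D_\nu\) by the elements \(\tilde x^b\prod_j a_j^{b_j}\), with \(b\) in the Box. The relations are the Stanley--Reisner relations and \(\sum\mathsf D_\nu\nu=\lambda\), and none involves \(z\). Take a homogeneous frame consisting of monomials in the \(\mathsf D_\nu\) applied to these generators. In this frame, \(\nabla_{t\partial_t}=\sum\psi_\nu\mathsf D_\nu\) is independent of \(z\) at \(t=0\), so \(\nabla^s\) has no residue. The generator \(\sigma_{C,j}\) differs from this frame by \(t^{o_{C,j}}\) times a unit. This accounts for the second term of \(\Res\eta_k\).

Exactly \(|\Bx\sigma|\) critical points converge in the chart of \(\sigma\). There \(W\) tends to \(\sum_j(x_j-\lambda_j^\sigma\log x_j)\), up to a function of \(a\) and \(t\). For these points, \(\Res du_\alpha=\psi_\sigma(\lambda)\), and the Hessians have nonzero limits. In this chart the frame spans the monomials \(x^b\), \(b\in\Bx\sigma\). Stirling's formula gives \(\sum_\alpha R_\alpha=-\sum_{b,j}\mathsf B_2(b_j)/2\lambda_j^\sigma\). Hence \(\Res\Theta_s=A_0\).
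\end{proof}

The next lemma is a form for cones of the identity of Libgober and Wood \cite{LW}. The series in its proof is modelled on \cite{BoL}.

\begin{lemma}\label{lem:lw}
The terms of \(\F_{-\lambda}(o)\) of degree \(\ge0\) add up to \(A_0-A_1/24\).
\end{lemma}
\begin{proof}
For a piecewise linear function \(\xi\), put
\[
\mathcal E_C(\xi,\lambda)=\sum_{\tau}(-1)^{\codim\tau}P_\tau(\lambda)\sum_{c\in\tau\cap\Lambda}e^{-\xi(c)}
=\sum_{c\in C\cap\Lambda}e^{-\xi(c)}\sum_{m\in C^\vee\cap c^\perp\cap\Lambda^*}e^{\langle m,\lambda\rangle}.
\]
Here \(\tau=0\) is included, and sums over cones are read as rational functions. The second equality follows from inclusion--exclusion and Stanley reciprocity. By Brion's formula for the inner sum, \(\mathcal E_C=\sum_\sigma\mathcal E_\sigma\) over the maximal cones of any subdivision.

For linear \(\xi\) and a unimodular cone,
\[
\mathcal E=\prod_j\Bigl(\frac1{1-e^{-\xi_j}}-\frac1{1-e^{-\lambda_j}}\Bigr)
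=\prod_j\Bigl(\frac1{\xi_j}-\frac1{\lambda_j}\Bigr)\Bigl(1-\frac{\xi_j\lambda_j}{12}+\cdots\Bigr),
\]
where the omitted terms have degree at least four. By additivity, every cone satisfies \(\mathcal E=\mathcal E^0(1-\xi(\lambda)/12)\) up to terms of degree \(\ge4-h\), where \(\mathcal E^0\) is the part of degree \(-h\).

Apply this to each \(\sigma\), with \(\xi=\ve\deg+s\psi_\sigma\), and differentiate at \(s=0\). The exponential in \eqref{eq:F} cancels the term containing \(\deg\lambda\). We obtain
\[
\F_{-\lambda}(o)=-\frac1{24}\sum_\sigma\psi_\sigma(\lambda)\,\mathcal E^0_\sigma(\deg,-\lambda).
\]
The terms of \(\mathcal E^0_\sigma(\deg,-\lambda)\) of degree \(\geq-1\) are \(|\Bx\sigma|\bigl(1+\sum_j1/(n_j^2\lambda_j^\sigma)\bigr)\). Here \(n_j\) is the lattice distance from the \(j\)th generator to the opposite facet. The coordinate \(b_j\) is equidistributed in \(\frac1{n_j}\Z/\Z\), so \(\sum_b\mathsf B_2(b_j)=|\Bx\sigma|/6n_j^2\). The claim follows.
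\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:toric}]
Let \(\Xi\) be the differential of the difference of the two sides. The terms of degree \(\ge0\) in \eqref{eq:F} involve only the three leading coefficients of \(\Phi_C\) and the two leading coefficients of the other \(\Phi_\tau\). So they equal \(\frac12\sum_{j\le k}j\log T_{C,j}\), plus a combination of the sums \(\sum_{j\le k}\log T_{\tau,j}\) for large \(k\).

By \eqref{eq:eta} and Lemma \ref{lem:giv}, \(\Xi\) is then a combination of \(\eta_k\), \(\omega\), and the differences \(\eta_k-\eta_{k-1}\) of the faces. Lemma \ref{lem:log} gives \(\Xi=\sum\kappa_\tau\,d\log\Delta_\tau\). Lemmas \ref{lem:res} and \ref{lem:lw} give
\[
\sum_\tau\kappa_\tau\operatorname{ord}_\psi\Delta_\tau=0\qquad\text{for all general }\psi .
\]

Suppose that \(\tau\) is maximal with \(\kappa_\tau\ne0\), and that \(\dim\tau=e+1\geq2\). Choose independent \(v_0,\dots,v_e\in\A\cap\tau\). The points
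\[
v_0,\ \tfrac12(v_0+v_1),\ \dots,\ \tfrac12(v_{e-1}+v_e),\ v_e
\]
form a circuit in \(\A^+\) that lies in no proper face of \(\tau\). Every circuit is the direction of an edge of the secondary polytope. That polytope is the Newton polytope of the principal determinant, a product of powers of the \(\Delta_{\tau'}\) with \(\tau'\subset\tau\) \cite[Chs.~7, 10]{GKZ}. So the Newton polytope of \(\Delta_\tau\) has an edge in this direction, and \(\operatorname{ord}_\psi\Delta_\tau\) bends along the orthogonal hyperplane. No \(\operatorname{ord}_\psi\Delta_{\tau'}\) with \(\tau'\not\supset\tau\) bends there, which is a contradiction.

Only the rays remain, and their functions \(\psi_\nu\) are independent. Thus \(\Xi=0\).
\end{proof}

\section{A genus one mirror theorem for Calabi--Yau double covers}
In this section \(a_\nu=0\) for \(\nu\notin\A\).

\subsection{Elliptic quasimaps}\label{sec:wall}
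Let \(Q(Y,d)\) be the moduli stack of unmarked \(0^+\)-stable genus one quasimaps \cite{CCK}, and let \(\pi\) be its universal curve. The domains are smooth curves or cycles of rational curves, possibly with twisted nodes. Their dualizing sheaves are trivial.

Zhou's wall-crossing theorem \cite[\S1.11]{Zh} states that the quasimap potential is the Gromov--Witten potential evaluated at \([zI-z]_+|_{z=-\psi}\), where \(I\) is the small \(I\)-function and \(\psi\) the cotangent class. It is an identity of cycles, so \(\vk\) may be inserted. For \(V\) we use it equivariantly; its proof is compatible with a commuting torus action (for toric targets see also \cite{CCK,CK}).

The \(I\)-function of \(V\) is \(1+O(1/z)\). So \(F^V-F^V_\vk\) is the generating series of the integrals of \(1-\vk\) over \([Q(V,d)]^\vir\), plus a degree zero term. That term is the same integral over \(\overline{\mathcal M}_{1,1}(V,0)\), with the insertion \(\mathsf l=\sum_\nu D_\nu\log a_\nu\). \emph{For \(d=0\), we use one-pointed stacks and this insertion throughout.}

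The bundles \(N_i\) and \(N_i^2\) have no higher cohomology on the curves that define the \(I\)-function of \(Y\). So its \(q^d\) coefficient is that of \(X\) multiplied by
\[
\prod_i\frac{\prod_{k=1}^{2E_i\cdot d}(2E_i+kz)}{\prod_{k=1}^{E_i\cdot d}(E_i+kz)}
=4^{E\cdot d}\prod_i\prod_{k=1}^{E_i\cdot d}\bigl(E_i+(k-\tfrac12)z\bigr).
\]
At \(z=1\), the series is therefore \(B_{c_0}\) divided by its leading monomial. In genus zero, this gives the mirror theorem of \cite{LLY} for every \(r\). The twisted terms of \(I\) have age at least two, because \(X\) is a maximal desingularization. Hence \([zI-z]_+=(I_0-1)z+I_0(\mathbf t-\log q)\). The divisor and dilaton equations give
\begin{equation}\label{eq:wall}
F_1^Y(\mathbf t)-\frac\chi{24}\log I_0=\langle\log q\rangle_{1,1,0}+\sum_{d\ne0}q^d\deg[Q(Y,d)]^\vir .
\end{equation}

Fix \(d\), and put \(I(d)=\{i:E_i\cdot d=0\}\). Since \(|E_i|\) is base point free, \(N_i\) has nonnegative degree on each component of a domain curve.
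\begin{itemize}
\item If \(i\notin I(d)\), then \(H^0(N_i^{-1})=H^1(N_i)=H^1(N_i^2)=0\).
\item If \(i\in I(d)\), then \(N_i^2\) is pulled back from a line bundle on the moduli stack that is generated by \(H^0(X,E_i)\). We denote its first Chern class by \(\mathsf e_i\). On each connected component of the stack, \(N_i\) is either trivial on the fibres or has no cohomology.
\end{itemize}

\subsection{Total virtual classes}
Each of our moduli stacks \(Q\) embeds in a smooth stack \(\mathcal P\), obtained by resolving the derived pushforwards over the smooth stack of curves with a \(G\)-bundle. Define
\[
[Q]^\tot=c(T^\vir)^{-1}\cap c_F(Q),\qquad c_F(Q)=c(T\mathcal P)\cap s(Q,\mathcal P).
\]
This is independent of \(\mathcal P\). By Siebert's formula \cite{Si}, it equals \([Q]^\vir\) plus classes of larger dimension.

Let \(V'\subset V\) be the locus where the fibre coordinates with \(i\notin I(d)\) vanish. Then \(Q(V,d)=Q(V',d)\), and the two obstruction theories differ by the bundle \(\bigoplus_{i\notin I(d)}R^1\pi_*N_i^{-1}\). Let \(\mathsf o\) run over its equivariant Chern roots, and put
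\[
\mathfrak z_d=\prod_{\mathsf o}(\tfrac12+\mathsf o)\cap[Q(V',d)]^\tot .
\]
This is \([Q(V,d)]^\vir\) plus classes of larger dimension.

The stack \(Q(V,d)\) is proper over \(U=\Spec\C[C^\vee\cap\Lambda^*]\). Let \(\alpha_k\) and \(\beta_k\) be the \(k\)-dimensional parts of the equivariant pushforwards to \(U\) of \(\mathfrak z_d\) and \(\vk\mathfrak z_d\). Define
\[
\gamma_d=\sum_k(\alpha_k+k\beta_k).
\]

A face \(\tau\) gives an open subset \(O_\tau\times U_\tau\) of \(U\), where \(O_\tau\) is an orbit and \(U_\tau\) is the affine quotient of \(V_\tau\). An equivariant Chow class \(\gamma\) on \(U\) restricts to the slice \(U_\tau\). Let \(\gamma^\tau(\lambda)\) be its equivariant multiplicity at the fixed point \cite{Br}. A \(k\)-dimensional class on the slice has multiplicity of degree \(-k\).

\begin{lemma}\label{lem:unique}
If no \(\gamma^\tau\) has terms of degree \(\geq0\), then \(\gamma=0\).
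\end{lemma}
\begin{proof}
The classes \([\overline O_\tau]\) generate the equivariant Chow group over \(\mathbb Q[\lambda]\). For \(m\in\tau^\perp\), the class \(m[\overline O_\tau]\) is a combination of smaller orbit closures \cite{Br}. So \(\gamma=\sum p_\tau[\overline O_\tau]\), where \(p_\tau\) is a polynomial in a complement of \(\tau^\perp\). If \(\tau\) is minimal with \(p_\tau\ne0\), then \(\gamma^\tau\) is the nonzero polynomial \(p_\tau|_{\C\tau}\).
\end{proof}

\begin{proposition}\label{prop:total}
Up to a constant, \(\sum_d\gamma_d^C(\lambda)\prod_\nu a_\nu^{D_\nu\cdot d}=\F_{-\lambda}(\log T)\).
\end{proposition}
\begin{proof}
Over \(O_\tau\times U_\tau\), the coordinates outside \(\tau\) vanish nowhere, and the moduli stack is \(O_\tau\times Q(V_\tau,d)\). Let \(c=\dim O_\tau\). The factor \(O_\tau\) contributes \(c\) copies of the dual Hodge bundle to the obstructions. So \(\mathfrak z_d\) restricts to \((1-\vk)^c[O_\tau]\) times the corresponding class for \(V_\tau\).

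The part of \(\gamma_d\) of dimension \(k+c\) therefore restricts to
\[
(\alpha_k-c\beta_k)+(k+c)\beta_k=\alpha_k+k\beta_k,
\]
computed for \(V_\tau\). The terms of \(\gamma_d^\tau\) of degree \(\geq0\) come from \(k=0\) and \(k=-1\). They give the integral of \(1-\vk\) over \([Q(V_\tau,d)]^\vir\).

The right side is also the multiplicity of a class on \(U\). Indeed, \(P_\tau(\lambda)\) is the multiplicity of the equivariant Todd class of a toric resolution of \(\overline O_\tau\). Restriction to a slice lowers the dimensions of these classes, the codimensions of the faces, and \(h\), all by \(c\). The signs and powers of \(\ve\) in \eqref{eq:F} cancel, so the class restricts to the corresponding class for the face. Now apply Proposition \ref{prop:toric} and Lemma \ref{lem:unique} to each coefficient of the difference.
\end{proof}

\subsection{From \(V\) to the double cover}
Let \(Q_0\) be the stack of class \(d\) quasimaps to the zero section of \(V\). We make two flat proper base changes. First we give all nodes a fixed, sufficiently divisible even order. Then we trivialize the local system of \(\mu_2\)-torsors on the curve, whose fibre is \(J=(\Z/2)^2\). Total classes commute with these base changes, and all integrals are multiplied by the same constant. Up to gerbes of equal degree, \(Q_0\) becomes a disjoint union of copies \(Q_\zeta\) of one stack, indexed by \(\zeta\in J^r\) with \(\sum\zeta_i=0\).

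Write \(e_\mu\) for the Euler class with every Chern root shifted by \(\mu\). Let \(\mathsf k=\frac12-\delta_0\), a function on \(J\). It satisfies \(\mathsf k*\mathsf k=\delta_0\) under convolution.

\begin{lemma}\label{lem:dup}
For \(i\notin I(d)\) and \(N=N_i\),
\[
\frac{e_{2\mu}(\pi_*N^2)}{e_\mu(\pi_*N)}=4^{E_i\cdot d}\sum_{\zeta\in J}\mathsf k(\zeta)\,e_{\mu+\vk/2}\bigl(\pi_*(N\otimes\zeta)\bigr).
\]
\end{lemma}
\begin{proof}
We have \(e_\mu=\mu^{\mathrm{rk}}\exp\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\ch_k/\mu^k\). Put \(x=c_1(N)\). Riemann--Roch for twisted curves \cite{Ts} gives
\[
\ch_k(\pi_*N)=\frac{\pi_*x^{k+1}}{(k+1)!}-\frac\vk2\,\frac{\pi_*x^k}{k!}+\sum_{m=2}^{k+1}\iota_*\bigl(\mathsf B_m(\mathsf a)\,x^{k+1-m}K_{k,m}\bigr).
\]
Here \(\iota\) is the map from the locus of nodes, \(\mathsf a\in\{0,\frac12\}\) is the age of \(N\), and the classes \(K_{k,m}\) do not depend on \(N\).

Shifting \(\mu\) by \(\vk/2\) deletes the second term. In \(2^{-k}\ch_k(\pi_*N^2)-\ch_k(\pi_*N)\), the second term also disappears and the first is unchanged, while \(\mathsf B_m(\mathsf a)\) becomes
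\[
2^{1-m}\mathsf B_m(0)-\mathsf B_m(\mathsf a)=\mathsf B_m(\tfrac12-\mathsf a).
\]
So the left side is \(4^{E_i\cdot d}e_{\mu+\vk/2}(\pi_*N)\), computed with all ages reversed.

On a cycle of rational curves, exactly one nonzero \(\zeta\in J\) is unramified at the nodes. The other two reverse all ages. This divides the singular curves into three disjoint closed substacks, and the exponential of the nodal terms is \(1\) plus one class supported on each. On each substack, \(\mathsf k\) sums to \(0\) over the two \(\zeta\) that preserve the ages, and to \(1\) over the two that reverse them. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:compare}
For \(d\ne0\), we have \(\deg[Q(Y,d)]^\vir=(-4)^{E\cdot d}\,\gamma_d^C(-c_0)\). Moreover,
\[
\gamma_0^C(-c_0)=\langle\mathsf l\rangle^Y_{1,1,0}+\frac\chi{48}\sum_i\log a_{i,0}.
\]
\end{proposition}
\begin{proof}
We write both sides as integrals over \(\sum_\zeta[Q_\zeta]^\tot\). For \(i\in I(d)\), put \(w_i=\mathsf e_i/(1-\vk+\mathsf e_i)\).

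\emph{The double cover.} First impose \(y_i^2=g_i\) for \(i\in I(d)\). If \(N_i\) is nontrivial on the fibres, the solution locus is the divisor \(g_i=0\). Otherwise it is the double cover \(y_i^2=g_i\) inside the line bundle \(\pi_*N_i\). In both cases it is a general member of a base point free system. Its equation is then a non-zero-divisor on the normal cone, so \(c_F\) satisfies adjunction. The total class is restricted to the divisor and multiplied by \(c(R^1\pi_*N_i)/c(R^1\pi_*N_i^2)\). After pushing forward, we get the factor
\[
\mathsf Y_i=w_i\ \ (N_i\text{ nontrivial}),\qquad
\mathsf Y_i=2\,\frac{1-\vk+\mathsf e_i/2}{1-\vk+\mathsf e_i}=2-w_i\ \ (N_i\text{ trivial}).
\]

For \(i\notin I(d)\), the expression \(y_i^2-g_i\) is a section of the vector bundle \(\pi_*N_i^2\) on the total space of \(\pi_*N_i\). Its localized Euler class acts on the virtual class. The zero loci remain finite over the base as \(g_i\) is scaled to zero. At \(g_i=0\), we localize with respect to scaling of \(y_i\). This gives the factor
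\[
\mathsf Y_i=\bigl(e_{2\mu}(\pi_*N_i^2)/e_\mu(\pi_*N_i)\bigr)\big|_{\mu=0}.
\]
The product of these factors has degree \(E\cdot d\). For \(d\neq0\) this is the virtual dimension after the first step, so only the virtual class in the total class contributes. Thus
\[
\deg[Q(Y,d)]^\vir=\sum_\zeta\int_{[Q_\zeta]^\tot}\prod_i\mathsf Y_i(\zeta_i).
\]

\emph{The toric orbifold.} Since \(\vk^2=0\), the function \(\gamma_d^C(\lambda)\) is the localized integral of \(\mathfrak z_d\) with \((1-\vk)\lambda\) substituted for \(\lambda\). At \(\lambda=-c_0\), the torus fixes \(Q_0\), and the fibre coordinates have weight \(-(1-\vk)/2\). Moreover, \(Q(V',d)\) is a vector bundle over each component of \(Q_0\). So \(\gamma_d^C(-c_0)\) has the same form, with the following factors \(\mathsf V_i\).
\begin{itemize}
\item Let \(i\notin I(d)\). A Chern root \(y\) of \(\pi_*N_i\) gives \(\mathsf o=-y-\vk-(1-\vk)/2\). Hence \(\mathsf V_i=(-1)^{E_i\cdot d}e_{\vk/2}(\pi_*N_i)\).
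\item Let \(i\in I(d)\), with \(N_i\) nontrivial. Then \(\mathsf V_i=1\).
\item Let \(i\in I(d)\), with \(N_i\) trivial. The normal weight is \(y=-(1-\vk+\mathsf e_i)/2\). Hence \(\mathsf V_i=(1-\vk+y)/y=2w_i-1\).
\end{itemize}

In every case \(\mathsf Y_i=(-4)^{E_i\cdot d}\,\mathsf k*\mathsf V_i\) as functions on \(J\). For \(i\notin I(d)\), this is Lemma \ref{lem:dup}. For \(i\in I(d)\), it follows from \(\mathsf k*\mathsf V_i=1+w_i-\mathsf V_i\). Since \(r\) is even, \(\mathsf k^{*r}=\delta_0\). So the sums over \(\{\sum\zeta_i=0\}\) agree up to the factor \((-4)^{E\cdot d}\).

For \(d=0\) the same computation applies. The insertion \(\mathsf l\) specializes to \(\mathsf l-\frac12(1-\vk)\sum\log a_{i,0}\). The total class of \(\overline{\mathcal M}_{1,1}(Y,0)\) begins in dimension one, and \(\vk\) has degree \(\chi/24\) on the virtual class. This gives the second formula.
\end{proof}

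\begin{theorem}\label{thm:A}
Up to a constant, \(F_1^Y(\mathbf t)-\frac\chi{24}\log\varpi=\F(\log T)\).
\end{theorem}
\begin{proof}
Equivariant multiplicities on \(U\) are regular at \(\lambda=-c_0\), because \(c_0\) is interior to \(C\). Evaluate Proposition \ref{prop:total} there. Then use Proposition \ref{prop:compare}, formula \eqref{eq:wall}, and \(\varpi=I_0\prod a_{i,0}^{-1/2}\).
\end{proof}

\section{Analytic torsion of the mirror}\label{sec:B}
\subsection{The quadric bundle}
Assume that \(X^\vee\) is smooth, with dual nef-partition \(F_1+\dots+F_r\). Let \(P\) be the bundle of lines in \(\bigoplus\mathcal O(-F_i)\), and let \(\LL=\mathcal O_P(2)\). Doubling exponents identifies \(S\) with the section ring of \(\LL\), and \(K_P=\LL^{-r/2}\). For nondegenerate \(a\), the hypersurface \(Z=\{f=0\}\subset P\) is smooth and transversal to all orbits. It has dimension \(l=h-2\), so \(l\equiv n\pmod 2\). When \(a\) is supported on \(\A\), it is the quadric bundle of the introduction.

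Fix a K\"ahler metric on \(P\) and a Hermitian metric on \(\LL\), and normalize \(dd^c\log|z|^2=\delta_0\). Let \(\varphi\) be a characteristic class of degree \(l+1\). The normal sequence of \(Z\) gives a Bott--Chern class \(\tilde\varphi\), with \(dd^c\tilde\varphi=\varphi(TZ)-\varphi(TP-\LL)\) in families. Put
\[
\mathcal I(\varphi)=\int_P\log\|f\|^2\,\varphi(TP-\LL)+\int_Z\tilde\varphi .
\]
Let \(\Box^{p,q}\) be the Laplacian on \((p,q)\)-forms of \(Z\). Using zeta-regularized determinants, define
\begin{equation}\label{eq:torsion}
\log\mathcal T=\sum_{p,q}(-1)^{p+q}pq\log{\det}'\,\Box^{p,q}-\frac1{12}\,\mathcal I\Bigl(c_1c_l+\frac{r-2}2\,c_{l+1}\Bigr).
\end{equation}

If \(r=2\), give \(\LL=K_P^{-1}\) the induced metric, and let \(\Omega\) be the residue form. The last term is then \(-\frac1{12}\int_Z\log|\Omega|^2c_n(TZ)\). So, up to a constant factor, \(\mathcal T\,\|\Omega\|^{\chi(Z)/6}\) is the BCOV invariant of \cite{FLY,EFM2}.

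Let \(Z_\tau\) be the zero locus of \(f\) in the orbit of \(\tau\) in \(\Proj S\). By Batyrev \cite{Ba}, for \(k\ge1\) the degree \(k\) part of the Jacobian ring of \(\tau\) is \(\mathrm{gr}_F^{\dim Z_\tau+1-k}\) of the middle cohomology of \(Z_\tau\), modulo classes from the torus. Polarizations of the weight-graded pieces define the \emph{Hodge norm} \(\|\sigma_{\tau,k}\|\). We put \(\|\sigma_{\tau,0}\|=1\). Up to constants, these norms on determinants are independent of the polarizations and multiplicative in exact sequences of variations of mixed Hodge structure.

\subsection{Computation of the torsion}
\begin{theorem}\label{thm:B}
On the nondegenerate locus, \(\frac12(-1)^n\log\mathcal T=\F(\log\|\sigma\|^2)\) up to a constant.
\end{theorem}
\begin{proof}
We ignore additive constants and put \(t=e^{-\ve}\). For \(k\ge1\), consider the complex
\[
\mathcal K_k=\bigl[\Omega_P^{h-k}\otimes\LL\to\Omega_P^{h-k+1}\otimes\LL^2\to\dots\to\Omega_P^{h-1}\otimes\LL^k\bigr]\big|_Z .
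\]
Its maps are exterior multiplication by the differential of \(f\), and its last term is in degree zero. It is quasi-isomorphic to \(\Omega_Z^{l+1-k}[k-1]\), and it is exact for \(k\geq h\). Each term \(\mathcal V|_Z\) is resolved by \(\mathcal V\otimes\LL^{-1}\to\mathcal V\), and the cohomology of these two bundles is independent of \(a\). This gives a generator \(\sigma_k\) of \(\det R\Gamma(\mathcal K_k)\). For an eventually constant sequence \((u_k)\), put
\[
\mathfrak R(u)=-\frac12\,[\ve^1]\;e^{-n\ve^2/24}\sum_ku_k\,t^{k-h/2}.
\]
We apply \(\mathfrak R\) to the \(L^2\) norms and to the Quillen norms of the \(\sigma_k\).

\emph{The \(L^2\) norms.} Resolve \(\Omega_P^\bullet\) by logarithmic forms on the orbit closures \(\overline O\), using residues. This resolves \(\mathcal K_k\) by its logarithmic analogues \(\mathcal K_k^O\), placed in degree \(\codim O\). On cohomology it induces \(\mathrm{gr}_F\) of the Gysin spectral sequence of the strata \(Z\cap O\). So the \(L^2\) norm of \(\sigma_k\) is the alternating product of the Hodge norms of the generators for the \(\mathcal K^O_k\).

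If \(O\) lies over the face \(\tau\), then \(Z\cap O=Z_\tau\times(\C^*)^e\), with \(e=\dim O+1-\dim\tau\). The logarithmic cotangent bundle of \(\overline O\) is trivial. Hence, up to the constant classes from the torus, \(R\Gamma(\mathcal K^O_\bullet)\) is the Koszul complex of \(\tau\) tensored with an exterior algebra on \(e\) generators. The orbit therefore contributes
\[
(-1)^{\codim O}(1-t)^{h-\codim O}\,\Phi_\tau(\log\|\sigma\|^2)
\]
to \(\sum t^k\log\|\sigma_k\|^2_{L^2}\).

The orbits over \(\tau\) correspond to unimodular cones whose relative interiors partition that of \(\tau^*\). Their generators satisfy \(\langle m,c_0\rangle=1\). By reciprocity, \(\sum_O(t-1)^{-\codim O}=(-1)^{\codim\tau}P_\tau(\ve c_0)\). Thus
\[
\sum_kt^k\log\|\sigma_k\|^2_{L^2}=(1-t)^h\sum_\tau(-1)^{\codim\tau}\Phi_\tau(\log\|\sigma\|^2)\,P_\tau(\ve c_0).
\]
The left side has at most a simple pole at \(\ve=0\). Since \((1-t)^h=t^{h/2}\ve^h(1+h\ve^2/24+\cdots)\) and \(\deg c_0=r/2\), we get
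\begin{equation}\label{eq:L2}
\mathfrak R(\log\|\sigma_k\|_{L^2}^2)=\F(\log\|\sigma\|^2).
\end{equation}

\emph{The Quillen norms.} Let \(\mathcal V\) be a Hermitian bundle on \(P\). The immersion formula of Bismut and Lebeau \cite{BL}, combined with the anomaly formula and the computation of the Koszul current \cite{BGS1,BGS2}, states that \(-\log\|\cdot\|_Q^2\) of the generator of \(\det R\Gamma(\mathcal V|_Z)\) is
\[
\int_P\log\|f\|^2\Td(TP-\LL)\ch\mathcal V+\int_Z\widetilde{\Td}\,\ch\mathcal V .
\]
Apply this to the terms of \(\mathcal K_k\), and apply the anomaly formula to the resolution of \(\Omega_Z^{l+1-k}\). The resulting integrand on \(Z\) is a secondary class of the normal sequence. It is functorial, and it vanishes when the sequence splits isometrically. By uniqueness of Bott--Chern classes,
\[
\log\|\sigma_k\|_Q^2=-\mathcal I(\varphi_k),\qquad\varphi_k=\bigl[\Td(TP-\LL)\ch\mathcal K_k\bigr]_{l+1}.
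\]

In \(K\)-theory, \(\sum t^k\mathcal K_k=t\det(TP-\LL)^{-1}\otimes\sum_i(-t)^i\bigwedge^i(TP-\LL)\). So \(\sum t^k\varphi_k\) is \(t\) times the degree \(l+1\) part of the multiplicative class of \(TP-\LL\) associated with
\[
\frac{x(e^{-x}-t)}{1-e^{-x}}=(1-t)\Bigl(1-\frac x\ve\Bigr)\Bigl(1-\frac{x\ve}{12}+\cdots\Bigr).
\]
The omitted terms have degree at least four in \((x,\ve)\). This gives
\[
\sum_kt^{k-h/2}\varphi_k=(-1)^{l+1}\Bigl(1+\frac{l\ve^2}{24}\Bigr)\Bigl(\frac{c_{l+1}}\ve+\frac{\ve\,c_1c_l}{12}\Bigr)+O(\ve^3).
\]
Since \(l-n=r-2\), we obtain
\begin{equation}\label{eq:Q}
\mathfrak R(\log\|\sigma_k\|_Q^2)=-\frac{(-1)^n}{24}\,\mathcal I\Bigl(c_1c_l+\frac{r-2}2\,c_{l+1}\Bigr).
\end{equation}

\emph{Comparison.} On \(\det R\Gamma(\Omega_Z^p)\), the logarithm of \(\|\cdot\|_Q^2/\|\cdot\|_{L^2}^2\) is \(\mathsf t_p=\sum_q(-1)^qq\log\det'\Box^{p,q}\). The K\"ahler identities give \(\sum_p(-1)^p\mathsf t_p=0\). With \(p=l+1-k\), we have \(k-h/2=l/2-p\). Hence \eqref{eq:L2} minus \eqref{eq:Q} equals
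\[
-\frac12\sum_p\Bigl(\frac l2-p\Bigr)(-1)^{l-p}\,\mathsf t_p=\frac{(-1)^n}2\sum_{p,q}(-1)^{p+q}pq\log{\det}'\,\Box^{p,q}.
\]
In view of \eqref{eq:torsion}, this is the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} V.~Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).
\bibitem{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri, C.~Vafa, \emph{Holomorphic anomalies in topological field theories}, Nuclear Phys. B 405 (1993).
\bibitem{BGS1} J.-M.~Bismut, H.~Gillet, C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I--III}, Comm. Math. Phys. 115 (1988).
\bibitem{BGS2} J.-M.~Bismut, H.~Gillet, C.~Soul\'e, \emph{Complex immersions and Arakelov geometry}, The Grothendieck Festschrift I, 1990.
\bibitem{BL} J.-M.~Bismut, G.~Lebeau, \emph{Complex immersions and Quillen metrics}, Publ. Math. IH\'ES 74 (1991).
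\bibitem{BLi} L.~Borisov, Z.~Li, \emph{On Clifford double mirrors of toric complete intersections}, Adv. Math. 328 (2018).
\bibitem{BoL} L.~Borisov, A.~Libgober, \emph{Elliptic genera of toric varieties and applications to mirror symmetry}, Invent. Math. 140 (2000).
\bibitem{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem{CL} H.-L.~Chang, J.~Li, \emph{Gromov--Witten invariants of stable maps with fields}, IMRN (2012).
\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine, B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).
\bibitem{CK} I.~Ciocan-Fontanine, B.~Kim, \emph{Higher genus quasimap wall-crossing for semipositive targets}, J. Eur. Math. Soc. 19 (2017).
\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).
\bibitem{EFM1} D.~Eriksson, G.~Freixas i Montplet, C.~Mourougane, \emph{Singularities of metrics on Hodge bundles and their topological invariants}, Algebr. Geom. 5 (2018).
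\bibitem{EFM2} D.~Eriksson, G.~Freixas i Montplet, C.~Mourougane, \emph{BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures}, Duke Math. J. 170 (2021).
\bibitem{EFM3} D.~Eriksson, G.~Freixas i Montplet, C.~Mourougane, \emph{On genus one mirror symmetry in higher dimensions and the BCOV conjectures}, Forum Math. Pi 10 (2022).
\bibitem{FLY} H.~Fang, Z.~Lu, K.-I.~Yoshikawa, \emph{Analytic torsion for Calabi--Yau threefolds}, J. Differential Geom. 80 (2008).
\bibitem{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{Gi} A.~Givental, \emph{Elliptic Gromov--Witten invariants and the generalized mirror conjecture}, Integrable systems and algebraic geometry, World Scientific, 1998.
\bibitem{HL} A.~Harder, S.~Lee, \emph{On a conjecture of Hosono--Lee--Lian--Yau}, arXiv:2510.02150.
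\bibitem{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge, 2002.
\bibitem{HLLY} S.~Hosono, T.-J.~Lee, B.~H.~Lian, S.-T.~Yau, \emph{Mirror symmetry for double cover Calabi--Yau varieties}, arXiv:2003.07148.
\bibitem{KL} B.~Kim, H.~Lho, \emph{Mirror theorem for elliptic quasimap invariants}, Geom. Topol. 22 (2018).
\bibitem{Ko} A.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).
\bibitem{LLY} T.-J.~Lee, B.~H.~Lian, S.-T.~Yau, \emph{Mirror symmetry for singular double cover Calabi--Yau varieties: quantum test}, arXiv:2510.05470.
\bibitem{LW} A.~Libgober, J.~Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).
\bibitem{Po} A.~Popa, \emph{The genus one Gromov--Witten invariants of Calabi--Yau complete intersections}, Trans. Amer. Math. Soc. 365 (2013).
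\bibitem{Si} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, Frobenius manifolds, Vieweg, 2004.
\bibitem{Ts} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).
\bibitem{TY} H.-H.~Tseng, F.~You, \emph{A mirror theorem for multi-root stacks and applications}, arXiv:2006.08991.
\bibitem{Zha} Y.~Zhang, \emph{An extension of BCOV invariant}, IMRN (2022).
\bibitem{Zh} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022).
\bibitem{Zi} A.~Zinger, \emph{The reduced genus 1 Gromov--Witten invariants of Calabi--Yau hypersurfaces}, J. Amer. Math. Soc. 22 (2009).
\bibitem{Zo} Z.~Zong, \emph{Equivariant Gromov--Witten theory of GKM orbifolds}, arXiv:1604.07270.
\end{thebibliography}
\end{document}
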